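\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2cm,heightrounded=true,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ba}{Ba}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathbb H}
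\newcommand{\TT}{\mathrm{TT}}
\newcommand{\Ro}{\mathring R}
\newcommand{\Wo}{\mathring W}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Bach flow at Einstein metrics]{Linear and nonlinear stability for the Bach flow at Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahuaud, Guenther, Isenberg and Mazzeo proved that the Bach flow is linearly stable at metrics of constant curvature, and nonlinearly stable at and near hyperbolic space. We extend these results to Einstein metrics in all dimensions $n\geq4$. We give a necessary and sufficient condition for linear stability, and prove that every closed Ricci-flat manifold is nonlinearly stable, with no assumption of integrability or of stability for the Ricci flow. Any other closed Einstein manifold is nonlinearly stable exactly when it locally minimizes an explicit curvature functional, provided that $n=4$ or that one exceptional eigenvalue is absent. In particular, all closed hyperbolic $4$-manifolds are stable. We also determine exactly which Poincar\'e-Einstein spaces and which weights give exponential stability, and find the optimal rate on $\HH^n$.
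\end{abstract}

\maketitle

\section{Introduction}
A geometric flow can only be expected to find a canonical metric if that metric is stable. For the Ricci flow, the stability of Einstein metrics is now well understood: see Haslhofer-M\"uller \cite{HM} and Kr\"oncke \cite{Kr} for closed manifolds, and Kr\"oncke-Yudowitz \cite{KY} for Poincar\'e-Einstein spaces. Much less is known for flows of fourth order. One important result is Streets' convergence theorem for the $L^2$ curvature flow near the round $4$-sphere \cite{St}.

This paper concerns the flow associated to the Bach tensor
\[
\Ba_{ij}={P_{ij,k}}^k-{P_{ik,j}}^k+P^{kl}W_{kijl}.
\]
Here $W$ is the Weyl tensor, $S$ is the scalar curvature and $P=\frac1{n-2}(\Ric-\frac{S}{2(n-1)}g)$ is the Schouten tensor. In dimension four, $-4\Ba$ is the gradient of the Weyl energy $\cW(g)=\int|W|^2$. In higher dimensions $\Ba$ is not a gradient. Following Bahuaud and Helliwell \cite{BH1}, the \emph{Bach flow} is
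\begin{equation}\label{BF}
\partial_tg=\cB(g):=\Ba(g)+\frac{\Delta S}{2(n-1)(n-2)}\,g,\qquad g(0)=g_0 .
\end{equation}

The closest earlier work is that of Bahuaud, Guenther, Isenberg and Mazzeo \cite{BGIM}. They found a gauge in which the linearization of \eqref{BF} at a complete metric of constant curvature is self-adjoint and nonpositive. They deduced nonlinear stability for $\HH^n$, and for Poincar\'e-Einstein metrics close to it, in H\"older spaces with weight $\mu$ satisfying $|\mu-\frac{n-1}2|<\frac{n-1}8$. They noted that their constants are not sharp, and deferred the compact and the flat space forms to a sequel, which to our knowledge has not yet appeared.

Every Einstein metric is a fixed point of \eqref{BF}, and we study stability in this generality. Throughout, $(M^n,h)$ is connected, $n\geq4$, and
\[
\Ric(h)=(n-1)c\,h .
\]
Let $E=\nabla^*\nabla-2\Ro$ be the Einstein operator of $h$, and let $\spec_{\TT}E$ be its $L^2$ spectrum on transverse-traceless (TT) tensors. Let $I_c$ be the open interval with endpoints $0$ and $-(n-2)c$, so that $I_0=\emptyset$. We use two gauges, labelled $\tau=0$ and $\tau=1$ (Definition \ref{def:gauge}), and write $\frac1{n-2}L_\tau$ for the linearizations. The gauge $\tau=1$ is given by the formula in \cite{BGIM}.

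\begin{theorem}[Linear Stability at Einstein Metrics]\label{thm:lin}
Let $(M^n,h)$ be a complete Einstein manifold with bounded curvature. Then $L_1$ is essentially self-adjoint, and its $L^2$ spectrum is nonpositive if and only if
\[
\spec_{\TT}E\cap I_c=\emptyset .
\]
In particular, this always holds if $h$ is Ricci-flat. On $\HH^n$ the top of the spectrum is exactly $-\frac1{32}(n-1)^2(n-3)^2$.
\end{theorem}

Metrics of constant curvature satisfy this condition (Remark \ref{rem:const}), so we recover the linear stability in \cite[Theorem 1.1]{BGIM}. The proof rests on a factorization of $L_\tau$. On TT tensors, factorizations of this kind are known from the work of Kobayashi \cite{Ko}, Gursky-Viaclovsky \cite{GV} and Matsumoto \cite{Mat}.

Our main results are nonlinear. We call a closed Einstein manifold \emph{dynamically stable} if for each $m\geq5$ and $\vep>0$ the following holds for all smooth $g_0$ sufficiently close to $h$ in $C^{4,\alpha}$. The solution of \eqref{BF} exists for all time, it converges in $C^\infty$, and there is one diffeomorphism $\phi$ with $\|\phi^*g(t)-h\|_{C^m}<\vep$ for all $t\geq1$. For $c\neq0$, we call $h$ \emph{nonresonant} if $-(n-2)c\notin\spec_{\TT}E$. With $V$ the volume of $g$, set
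\begin{equation}\label{G}
\cG(g)=V^{\frac4n-1}\left[\frac1{n-2}\int_M\Big|\Ric-\frac Sng\Big|^2-\frac1{2n(n-1)V}\Big(\int_MS\Big)^2\right].
\end{equation}

\begin{theorem}[Nonlinear Stability at Closed Einstein Manifolds]\label{thm:closed}
Let $(M^n,h)$ be a closed Einstein manifold.
\begin{itemize}
\item[(a)] If $c=0$, then $h$ is dynamically stable, and the limit metrics are Ricci-flat.
\item[(b)] Suppose that $c\neq0$, and that $n=4$ or $h$ is nonresonant. Then $h$ is dynamically stable if and only if it is a local minimum of $\cG$ in the $C^{4,\alpha}$ topology. In the nonresonant case the limit metrics are Einstein.
\end{itemize}
\end{theorem}

No integrability of infinitesimal deformations is assumed, and part (a) requires no sign condition on $E$.

\begin{cor}\label{cor:ex}
A closed Einstein manifold is dynamically stable if $\spec_{\TT}E\cap\overline{I_c}=\emptyset$, or if it is four-dimensional and (half) conformally flat. In particular, the following are dynamically stable:
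\begin{itemize}
\item all closed $4$-manifolds of constant curvature;
\item in every dimension, all spherical space forms, closed flat manifolds, complex projective spaces and closed complex hyperbolic manifolds;
\item all closed hyperbolic manifolds with no nonzero trace-free Codazzi tensor.
\end{itemize}
On the other hand, the Einstein product $S^3\times S^2\times S^2$ is not dynamically stable.
\end{cor}

By contrast, $\mathbb{CP}^m$ is unstable for the Ricci flow \cite{Kr}. We do not settle the resonant case when $n\geq5$. This case includes the closed hyperbolic manifolds of those dimensions which carry trace-free Codazzi tensors.

We turn to Poincar\'e-Einstein spaces. As in \cite{BGIM}, this means that $c=-1$, that $M$ is the interior of a compact manifold with boundary defining function $\rho$, and that $\rho^2h$ extends to a smooth metric. The space $\cC^{k,\alpha}_\mu$ is the closure of $C_0^\infty$ in $\rho^\mu C^{k,\alpha}(M,h)$. Put $b_+=\frac{(n-1)^2}4$, $b_-=\frac{(n-3)^2}4$ and $\nu=(n-2)^2+1$, and for $r\geq0$ let
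\[
\gamma_n(r)=\begin{cases}(b_+-r^2)(b_--r^2),&12r^2\leq\nu,\\ \nu r^2-8r^4-\frac14(n-2)^2,&12r^2\geq\nu.\end{cases}
\]
This function is strictly decreasing, and its zero $r_n$ is
\[
r_4=\tfrac12,\qquad r_n=\tfrac14\Big(\nu+\sqrt{\nu^2-8(n-2)^2}\Big)^{1/2}\quad(n\geq5).
\]

\begin{theorem}[Sharp Nonlinear Stability at Poincar\'e-Einstein Spaces]\label{thm:PE}
Let $(M^n,h)$ be Poincar\'e-Einstein, and let $k\geq4$, $0<\alpha<1$, $\mu>0$ and $r=|\mu-\frac{n-1}2|$. Use the gauge $\tau=0$, or either gauge if $M$ has no nonzero $L^2$ harmonic $1$-form. The following are equivalent.
\begin{itemize}
\item[(i)] There are $a,\vep,C>0$ such that if $\|g_0-h\|_{\cC^{k,\alpha}_\mu}<\vep$, then the gauge-adjusted Bach flow exists for all time and
\begin{equation}\label{decay}
\|g(t)-h\|_{\cC^{k,\alpha}_\mu}\leq Ce^{-at}\|g_0-h\|_{\cC^{k,\alpha}_\mu}.
\end{equation}
\item[(ii)] $r<r_n$, and $E$ has no $L^2$ TT eigentensor with eigenvalue in $[0,n-2]$.
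\end{itemize}
On $\HH^n$ with $r<r_n$, statement (i) holds for every $a<\frac{\gamma_n(r)}{2(n-2)}$ and fails for every $a>\frac{\gamma_n(r)}{2(n-2)}$.
\end{theorem}

Both gauges are allowed on the ball \cite{Maz}, and the eigenvalue condition holds near $\HH^n$ (Remark \ref{rem:PE}). Moreover $r_n>\frac{n-1}8$, and $r_n\sim n/\sqrt8$ for large $n$. Theorem \ref{thm:PE} is thus the sharp form of \cite[Theorems 1.2 and 1.4]{BGIM}. For completeness, we also prove convergence for small Sobolev perturbations of any complete noncompact flat manifold (Proposition \ref{prop:flat}).

In \S\ref{sec:background} we fix conventions and define the gauges. We compute the linearization in \S\ref{sec:linearize} and prove Theorem \ref{thm:lin} in \S\ref{sec:l2}. In \S\ref{sec:closed} we show that near $h$ the Bach flow satisfies the same dissipation inequalities as a gradient flow, and deduce Theorem \ref{thm:closed} and Corollary \ref{cor:ex}. Noncompact manifolds are treated in \S\ref{sec:open}. Appendix \ref{app:ind} analyzes the indicial polynomials, and Appendix \ref{app:LS} proves the \L ojasiewicz-Simon inequality that we need.

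\section{Background}\label{sec:background}

\subsection{Conventions}
Our curvature conventions are those of \cite{BGIM}. We write $(\Ro v)_{ij}=R_{kijl}v^{kl}$, so that $\Ro g=\Ric$, and define $\Wo$ in the same way. The trace-free part of $v$ is $v^\circ$. We set $\Delta=\tr\nabla^2$, and write $D=dd^*+d^*d\geq0$ for the Hodge Laplacian on functions and $1$-forms. Further,
\[
(\delta v)_i=-{v_{ij,}}^j,\qquad(\delta^*\zeta)_{ij}=\tfrac12(\zeta_{i,j}+\zeta_{j,i}),\qquad\beta v=\delta v+\tfrac12d\tr v,\qquad K\zeta=(\delta^*\zeta)^\circ .
\]
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$. At the Einstein metric $h$ the Lichnerowicz Laplacian is $E+2(n-1)c$. Its standard commutation rules and the Bochner formula \cite{Besse} give
\begin{gather}
E(fh)=\big((D-2(n-1)c)f\big)h,\qquad E\delta^*=\delta^*(D-2(n-1)c),\qquad EK=K(D-2(n-1)c),\label{comm}\\
\delta K=\tfrac12d^*d+\tfrac{n-1}n\,dd^*-(n-1)c.\label{dK}
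\end{gather}

\subsection{The Bach flow}
For any metric put $J=\tr P=\frac S{2(n-1)}$ and $p=P^\circ$. The contracted Bianchi identity reads
\begin{equation}\label{bianchi}
\delta p=-\tfrac{n-1}n\,dJ .
\end{equation}
Commuting derivatives gives ${P_{ik,j}}^k=(\nabla^2J+nP^2-|P|^2g-\Wo P)_{ij}$, and hence
\begin{equation}\label{bach}
\Ba=-A_gp-(\nabla^2J)^\circ-n(p^2)^\circ,\qquad A_g:=\nabla^*\nabla-2\Wo+2J,\qquad\cB=\Ba+\frac{\Delta J}{n-2}\,g.
\end{equation}
The operator $A_g$ is formally self-adjoint on trace-free tensors, and on these $A_h=E+(n-2)c$. The divergence of $\Ba$ is $n-4$ times a contraction of $P$ with the Cotton tensor \cite[Lemma 5.1]{CC}. The Cotton tensor is trace-free, so together with \eqref{bianchi} this gives
\begin{equation}\label{divB}
|\delta\Ba|\leq C(n-4)\,|p|\,|\nabla p| .
\end{equation}

\subsection{Variational formul\ae}
A prime denotes linearization at $h$. For $v=w+fh$ with $w$ trace-free, \cite[Theorem 1.174]{Besse} gives
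\begin{equation}\label{var}
e:=\Ric'-(n-1)cv=\tfrac12Ev-\delta^*\beta v,\qquad(n-2)p'=e^\circ,\qquad S'=\tr e=\delta\delta w+(n-1)(D-nc)f.
\end{equation}
We also need two known $L^2$ gradients, at an arbitrary metric on a closed manifold.

\begin{lemma}\label{lem:grad}
We have $\grad\int J=-\frac{n-2}{2(n-1)}p+\frac{n-2}{2n}Jg$ and
\[
(n-2)\grad\int(|P|^2-J^2)=-\Ba-(n-4)\Big[(p^2)^\circ-\tfrac{n-2}nJp-\tfrac{n-2}{2n}(|P|^2-J^2)g\Big].
\]
\end{lemma}
\begin{proof}
The first formula is a restatement of $\grad\int S=-\Ric+\frac12Sg$. For the second, note that $(n-2)^2(|P|^2-J^2)=|\Ric|^2-\frac n{4(n-1)}S^2$, and recall from \cite[Proposition 4.66]{Besse} that
\begin{align*}
\grad\textstyle\int|\Ric|^2&=-\Delta\Ric+\nabla^2S-\tfrac12(\Delta S)g-2\Ro\Ric+\tfrac12|\Ric|^2g,\\
\grad\textstyle\int S^2&=2\nabla^2S-2(\Delta S)g-2S\Ric+\tfrac12S^2g .
\end{align*}
In the trace of this combination the terms $\Delta S$ cancel, which leaves the stated pure trace part. Next, $(\Ro\Ric)^\circ=(n-2)[\Wo p-2(p^2)^\circ+\frac{2(n-2)}nJp]$. Using \eqref{bach}, the trace-free parts of $\grad\int|\Ric|^2$ and $\frac n{4(n-1)}\grad\int S^2$ are therefore
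\[
-(n-2)\big[\Ba+(n-4)(p^2)^\circ+\tfrac{6n-8}nJp\big]+n(\nabla^2J)^\circ\qquad\text{and}\qquad n(\nabla^2J)^\circ-n(n-2)Jp .
\]
Subtract and divide by $n-2$.
\end{proof}

\subsection{Gauge adjustment}
\begin{definition}\label{def:gauge}
For $\tau\in\{0,1\}$, the gauge-adjusted Bach flow is
\begin{equation}\label{GBF}
\partial_tg=\cB(g)+\frac1{n-2}\,\delta_g^*\omega_\tau,\qquad\omega_\tau=-(D-nc)\beta v+\frac{n-2}{2(n-1)}\,dS(g)-\tau nc\,\delta v^\circ .
\end{equation}
Here $v=g-h$, and the operators applied to $v$ are those of $h$.
\end{definition}

Since $D=-\Delta+(n-1)c$ on $1$-forms,
\[
\omega_1=\Delta\beta v+\tfrac{n-2}{2(n-1)}dS-(n-1)c\,\delta v-\tfrac c2\,d\tr v,
\]
which is the gauge of \cite{BGIM}. As usual, a solution of \eqref{GBF} pulls back to a solution of \eqref{BF} under the diffeomorphisms generated by $-\frac1{2(n-2)}\omega_\tau^\sharp$.

\subsection{A splitting of the space of trace-free tensors}
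Let $h$ be complete with bounded curvature. Then $E$, $D$ and their powers are essentially self-adjoint on $C_0^\infty$ \cite{Ch}. The trace-free $L^2$ tensors split orthogonally as $\cK\oplus\TT$, where $\cK$ is the closure of $K(C_0^\infty)$.

\begin{lemma}\label{lem:split}
This splitting reduces $E$, and $K(C_0^\infty)$ is a core for $E^2$ on $\cK$.
\end{lemma}
\begin{proof}
Fix a large constant $b$. By \eqref{comm}, and by uniqueness and finite propagation speed for the wave equation, the operators $\cos(t\sqrt{E+b})$ preserve $K(C_0^\infty)$. Hence $\cK$ reduces $E$. Now let $\psi$ be even, with $\psi(0)=1$ and $\hat\psi\in C_0^\infty$. The operators $\psi(\vep\sqrt{E+b})$ also preserve $K(C_0^\infty)$. They are bounded from $L^2$ to the domain of $E^2$, and converge strongly to the identity on that domain as $\vep\to0$. This proves the second claim.
\end{proof}

\section{The linearization}\label{sec:linearize}

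\begin{prop}\label{prop:L}
Let $\frac1{n-2}L_\tau$ be the linearization of \eqref{GBF} at an Einstein metric $h$. If $w$ is trace-free, then
\begin{equation}\label{block}
L_\tau(w+fh)=T_\tau w+\big(T_{\tr}f-(1-\tau)c\,\delta\delta w\big)h,
\end{equation}
where
\[
T_\tau=-\tfrac12E\big(E+(n-2)c\big)-\tau nc\,K\delta,\qquad T_{\tr}=-\tfrac12D(D-nc).
\]
\end{prop}
\begin{proof}
At $h$ we have $p=0$ and $J$ is constant, so \eqref{bach} gives
\begin{equation}\label{Baprime}
\Ba'=-\big(E+(n-2)c\big)p'-(\nabla^2J')^\circ .
\end{equation}
By \eqref{var} and \eqref{comm},
\begin{align*}
(n-2)\cB'&=-\big(E+(n-2)c\big)e^\circ-\tfrac{n-2}{2(n-1)}\nabla^2S'+\tfrac1n(\Delta S')h\\
&=-\big(E+(n-2)c\big)e-\tfrac{n-2}{2(n-1)}\delta^*dS'-cS'h\\
&=-\tfrac12E\big(E+(n-2)c\big)v-cS'h+\delta^*\Big((D-nc)\beta v-\tfrac{n-2}{2(n-1)}dS'\Big).
\end{align*}
Since $\omega_\tau$ vanishes at $h$, the gauge term contributes $\delta^*\omega_\tau'$. Thus
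\[
L_\tau v=-\tfrac12E\big(E+(n-2)c\big)v-cS'h-\tau nc\,\delta^*\delta v^\circ .
\]
For $v=w$, use $S'=\delta\delta w$ and $\delta^*\delta w=K\delta w-\frac1n(\delta\delta w)h$. For $v=fh$, the coefficient of $h$ is
\[
-\tfrac12(D-2(n-1)c)(D-nc)f-(n-1)c(D-nc)f=T_{\tr}f .\qedhere
\]
\end{proof}

In particular $L_\tau$ has principal symbol $-\frac12|\xi|^4$, so \eqref{GBF} is strongly parabolic near $h$.

\section{Linear stability at Einstein metrics}\label{sec:l2}

\subsection{The spectral criterion}
Write $X=d^*d$ and $Y=dd^*$ on $1$-forms, so that $XY=YX=0$. From \eqref{comm} and \eqref{dK},
\begin{equation}\label{TK}
T_0K=-\tfrac12K(D-2(n-1)c)(D-nc),\qquad T_1K=-\tfrac12K\big[X(X-2(n-1)c)+Y(Y-nc)\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
For trace-free $w\in C_0^\infty$, equation \eqref{dK} and the adjoint of \eqref{comm} give
\[
\|K\delta w\|^2\leq\big((D-(n-1)c)\delta w,\delta w\big)=\big((E+(n-1)c)w,K\delta w\big).
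\]
So $K\delta$ is $E$-bounded. By the Kato-Rellich theorem, $T_\tau$ is essentially self-adjoint, and its closure has the same domain as $E^2$. The operator $K\delta$ vanishes on TT tensors and takes values in $\cK$. By Lemma \ref{lem:split}, $L_1$ is therefore the orthogonal sum of the self-adjoint operators $T_{\tr}$, $T_1|_{\cK}$ and $T_1|_{\TT}$.

The operator $T_{\tr}$ is nonpositive. This is clear if $c\leq0$. If $c>0$, then $M$ is closed, and the nonzero eigenvalues of $D$ on functions are at least $nc$ by the Lichnerowicz estimate.

Next, pair the second formula in \eqref{TK} with $K\zeta$, where $\zeta\in C_0^\infty$, and use \eqref{dK}. The result is
\[
(T_1K\zeta,K\zeta)=-\tfrac14\|d(X-2(n-1)c)\zeta\|^2-\tfrac{n-1}{2n}\|d^*(Y-nc)\zeta\|^2\leq0 .
\]
(For hyperbolic metrics, an expanded form of this identity appears in \cite[\S4.3]{BGIM}.) By Lemma \ref{lem:split}, $T_1|_{\cK}\leq0$.

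Finally, $T_1|_{\TT}=-\frac12E(E+(n-2)c)$, and the polynomial $x(x+(n-2)c)$ is negative precisely on $I_c$. The criterion now follows from the spectral theorem. The statement about $\HH^n$ is contained in Proposition \ref{prop:gap} below.
\end{proof}

\begin{remark}\label{rem:const}\normalfont
If $h$ has constant curvature, then $E=\nabla^*\nabla+2c$ on trace-free tensors, and this is positive if $c>0$. If $c=-1$, Koiso's identity \cite{Koi} states that
\[
\big((E-(n-2))w,w\big)=\tfrac12\textstyle\int|w_{ij,k}-w_{kj,i}|^2
\]
for TT tensors $w$. So the criterion holds in all cases, and a closed hyperbolic manifold is resonant exactly when it carries a nonzero trace-free Codazzi tensor.
\end{remark}

\subsection{Spectral bounds on Poincar\'e-Einstein spaces}
On such a space, the essential spectrum of $D$ is $[b_+,\infty)$ on functions and $[b_-,\infty)$ on $1$-forms, and that of $E$ on trace-free tensors is $[b_+,\infty)$ \cite{Maz,Lee}. On $\HH^n$ these rays are the entire spectra, and $\spec_{\TT}E=[b_+,\infty)$ \cite{De}. Note that $b_+-(n-2)=b_->0$.

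\begin{prop}\label{prop:gap}
Let $h$ and $\tau$ be as in Theorem \ref{thm:PE}, and suppose that $E$ has no $L^2$ TT eigenvalue in $[0,n-2]$. Then $T_\tau\leq-\Lambda$ and $T_{\tr}\leq-\Lambda$ for some $\Lambda>0$. On $\HH^n$ the largest such constant is $\Lambda=\frac12b_+b_-=\frac12\gamma_n(0)$.
\end{prop}
\begin{proof}
There are no nonzero $L^2$ harmonic functions. So $D$ has a positive lower bound on functions, and $T_{\tr}$ has a negative upper bound. The closed set $\spec_{\TT}E$ is disjoint from $[0,n-2]$, so $T_\tau|_{\TT}$ has a negative upper bound too. On $\HH^n$ the best bounds are $-\frac12b_+(b_++n)$ and $-\frac12b_+b_-$, respectively.

Let $\lambda\geq0$ be a lower bound for $D$ on both functions and $1$-forms. If a polynomial $\chi$ is nonnegative on $[\lambda,\infty)$, then by \eqref{dK},
\[
(K\chi(D)\zeta,K\zeta)=\big(\chi(D)\zeta,(\tfrac12D+n-1)\zeta\big)+\tfrac{n-2}{2n}\big(\chi(D)d^*\zeta,d^*\zeta\big)\geq0 .
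\]
Also $(KX\zeta,K\zeta)=\frac12\|X\zeta\|^2+(n-1)\|d\zeta\|^2\geq0$. The square bracket in \eqref{TK} now equals $D(D+n)+(n-2)X$. Hence on $\cK$,
\[
-2T_0\geq(\lambda+2n-2)(\lambda+n),\qquad-2T_1\geq\lambda(\lambda+n).
\]
If there are no $L^2$ harmonic $1$-forms, we may take $\lambda>0$. On $\HH^n$ we may take $\lambda=b_-$, and then both bounds exceed $b_+b_-$.
\end{proof}

\section{Dynamical stability on closed manifolds}\label{sec:closed}

In this section $(M,h)$ satisfies the hypotheses of part (a) or (b) of Theorem \ref{thm:closed}, and $g$ is a smooth metric in a small open $C^{4,\alpha}$ ball $\cU$ about $h$. Norms and operators are those of $g$. Constants $C,\kappa>0$ are independent of $g$, and $o(1)$ denotes a quantity tending to zero with $\|g-h\|_{C^{4,\alpha}}$.

Let $\bar J$ be the mean of $J$, and put $j=J-\bar J$. The tensors $\Ba$ and $(\Delta j)g$ are pointwise orthogonal, so
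\begin{equation}\label{jB}
\|\Ba\|+\|j\|_{H^2}\leq C\|\cB\|,\qquad\|\cB\|^2=\|\Ba\|^2+\tfrac n{(n-2)^2}\|\Delta j\|^2 .
\end{equation}

\subsection{A Lyapunov functional}
The square bracket in \eqref{G} equals
\begin{equation}\label{bracket}
(n-2)\|p\|^2-\tfrac{2(n-1)}nV\bar J^2=(n-2)\int(|P|^2-J^2)+\tfrac{(n-1)(n-4)}nV\bar J^2+\eta\int j^2,
\end{equation}
where $\eta=\frac{(n-1)(n-2)}n$. We define a functional $\cF$ and an error term $N$ by
\begin{align*}
\cF&=\cG,&N&=(n-4)\,\big\||p|^2+|\nabla p|^2\big\|&&\text{if }c\neq0,\\
\cF&=\cG+2V^{4/n}\bar J^2,&N&=\big\||p|^2+|\nabla p|^2\big\|+\bar J^2&&\text{if }c=0.
\end{align*}
If $c=0$, then
\begin{equation}\label{F0}
\cF=V^{\frac4n-1}\big[(n-2)\|p\|^2+\tfrac2nV\bar J^2\big],
\end{equation}
which is nonnegative and vanishes exactly at Ricci-flat metrics.

\begin{lemma}\label{lem:gradF}
Let $\Pi$ be the $L^2$ projection onto the orthogonal complement of $\mathbb Rg$. Then
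\begin{equation}\label{gradF}
V^{1-\frac4n}\grad\cF=\Pi\Big(-\Ba+\tfrac\eta{n-1}\big(\nabla^2j-(\Delta j)g-j\Ric\big)+q\Big),\qquad\|q\|\leq CN+o(1)\|\cB\| .
\end{equation}
The tensor $q$ vanishes to second order at $h$. In particular, $\|\grad\cF\|\leq C(\|\cB\|+N)$.
\end{lemma}
\begin{proof}
By scale invariance $\grad\cF$ is orthogonal to $g$, so we may compute modulo constant multiples of $g$. Then $\grad(V\bar J^2)\equiv2\bar J\grad\int J$. By Lemma \ref{lem:grad}, the sum of the first two terms on the right of \eqref{bracket} has gradient
\[
-\Ba-(n-4)\Big[(p^2)^\circ-\tfrac{n-2}n\,jp-\tfrac{n-2}{2n}\big(|p|^2-\tfrac{n-1}nj^2\big)g\Big].
\]
The coefficient of $V\bar J^2$ was chosen so that the terms $\bar Jp$ and $\bar Jjg$ cancel here. Since $\int j=0$, the variation of scalar curvature gives
\[
\grad\textstyle\int j^2=\frac1{n-1}\big(\nabla^2j-(\Delta j)g-j\Ric\big)+\frac12j^2g .
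\]
If $c=0$, the extra term in $\cF$ contributes multiples of $\bar Jp$ and $\bar Jjg$, and in this case $\bar J=o(1)$. Every term of $q$ containing $j$ has norm $o(1)\|\cB\|$ by \eqref{jB}. The other terms have norm at most $CN$.
\end{proof}

Thus $h$ is a critical point of $\cF$. We show in Appendix \ref{app:LS} that for some $\theta\in(0,\frac12]$,
\begin{equation}\label{LS}
|\cF(g)-\cF(h)|^{1-\theta}\leq C\|\grad\cF(g)\|\qquad\text{for }g\in\cU .
\end{equation}
The next lemma is the key step. It shows that the terms which prevent the flow from being variational are small compared with its speed.

\begin{lemma}\label{lem:N}
We have $N\leq o(1)\|\cB\|$. If $c\neq0$ and $h$ is nonresonant, then also $\|p\|_{H^2}\leq C\|\cB\|$.
\end{lemma}
\begin{proof}
By \eqref{bach} and \eqref{jB},
\begin{equation}\label{Ap}
\|A_gp\|\leq C\|\cB\|+C\big\||p|^2\big\| .
\end{equation}

\emph{Case 1: $c\neq0$ and $h$ is nonresonant.} We claim that $\|p\|\leq C\|\cB\|$. If not, there are metrics $g_i\to h$ with $\|\cB_i\|/\|p_i\|\to0$. The tensors $\hat p_i=p_i/\|p_i\|$ satisfy $\|A_{g_i}\hat p_i\|\to0$ by \eqref{Ap}, and $\|\delta\hat p_i\|\to0$ by \eqref{bianchi} and \eqref{jB}. They are bounded in $H^2$, so a subsequence converges in $H^1$. The limit is a nonzero TT tensor in the kernel of $A_h=E+(n-2)c$, a contradiction. Now \eqref{Ap} gives $\|p\|_{H^2}\leq C\|\cB\|$, and hence $N\leq C\|p\|_{C^1}\|p\|_{H^1}\leq o(1)\|\cB\|$.

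\emph{Case 2: $c\neq0$ and $n=4$.} Here $N=0$.

\emph{Case 3: $c=0$.} Write $p=p_0+p_1$, where $p_0$ is the projection of $p$ onto the eigenspaces of $A_g$ with eigenvalues in $[-1,1]$. Since $\|A_g^lp_0\|\leq\|p\|$ for every $l$, iterated elliptic estimates give $\|p_0\|_{C^1}\leq C\|p\|$. It follows that $\|p_1\|_{C^1}=o(1)$. Since $\|p_1\|\leq\|A_gp_1\|\leq\|A_gp\|$, we also have $\|p_1\|_{H^1}\leq C(\|\cB\|+N)$ by \eqref{Ap}. Therefore
\[
N\leq C\|p_0\|_{C^1}^2+C\|p_1\|_{C^1}\|p_1\|_{H^1}+\bar J^2\leq C\big(\|p\|^2+\bar J^2\big)+o(1)(\|\cB\|+N).
\]
By \eqref{F0}, \eqref{LS} and Lemma \ref{lem:gradF},
\[
\|p\|^2+\bar J^2\leq C\cF\leq C\cF^\theta\|\grad\cF\|\leq o(1)(\|\cB\|+N).
\]
Combining these inequalities and absorbing $o(1)N$ on the left proves the lemma.
\end{proof}

\begin{prop}\label{prop:angle}
If $\cU$ is small enough, then for all $g\in\cU$,
\[
(\grad\cF,\cB)\leq-\kappa\|\cB\|^2,\qquad\|\grad\cF\|\leq C\|\cB\| .
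\]
\end{prop}
\begin{proof}
The second inequality follows from Lemmas \ref{lem:gradF} and \ref{lem:N}. For the first, pair \eqref{gradF} with $\cB$, noting that $\Pi\cB=\cB$. By \eqref{divB}, \eqref{jB} and Lemma \ref{lem:N},
\[
(\nabla^2j,\Ba)=(dj,\delta\Ba)=o(1)\|\cB\|^2 .
\]
Since $\Ric=(n-1)cg+o(1)$, we obtain
\[
V^{1-\frac4n}(\grad\cF,\cB)=-\|\Ba\|^2-\tfrac\eta{n-2}\big(\|\Delta j\|^2-nc\|dj\|^2\big)+o(1)\|\cB\|^2 .
\]
In view of \eqref{jB}, it remains to show that
\begin{equation}\label{coer}
\|\Delta j\|^2-nc\|dj\|^2\geq\kappa\|\Delta j\|^2-o(1)\|\cB\|^2 .
\end{equation}
Let $0<\lambda_1\leq\lambda_2\leq\cdots$ be the nonzero eigenvalues of $-\Delta_g$, with orthonormal eigenfunctions $f_i$. They depend continuously on $g$, and the left side of \eqref{coer} is $\sum\lambda_i(\lambda_i-nc)(j,f_i)^2$. Unless $h$ is a round sphere, the Lichnerowicz-Obata theorem gives $\lambda_1(h)>nc$, and \eqref{coer} follows.

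On the sphere we use a form of the Kazdan-Warner identity. Here $\lambda_{n+2}(h)>nc$, while $\lambda_i=nc+o(1)$ for $i\leq n+1$. For these $i$, the Bochner formula gives
\[
\|(\nabla^2f_i)^\circ\|^2=\tfrac{n-1}n\lambda_i^2-\textstyle\int\Ric(\nabla f_i,\nabla f_i)=o(1).
\]
The sphere is nonresonant, so by \eqref{bianchi} and Lemma \ref{lem:N},
\[
\tfrac{n-1}n\lambda_i\,(j,f_i)=-\big(p,(\nabla^2f_i)^\circ\big)=o(1)\|\cB\| .
\]
These modes thus contribute $o(1)\|\cB\|^2$ to each side, and \eqref{coer} holds again.
\end{proof}

\subsection{Convergence}
We now apply Simon's method \cite{Si}, in the form used for the Ricci flow in \cite{HM,Kr}.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Equation \eqref{GBF} is strongly parabolic near its fixed point $h$. By standard parabolic theory we may shrink $\cU$ so that, for smooth $g_0\in\cU$, it has a smooth solution $\tilde g$ on $[0,2]$ with
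\begin{equation}\label{smooth}
\sup_{[0,2]}\|\tilde g(t)-h\|_{C^{4,\alpha}}+\|\tilde g(1)-h\|_{C^l}\leq C_l\|g_0-h\|_{C^{4,\alpha}}\qquad\text{for every }l .
\end{equation}
Solutions of \eqref{BF} on closed manifolds are unique \cite{BH2}, so the Bach flow $g(t)$ is isometric to $\tilde g(t)$ for $t\in[0,2]$. Let $g_0$ be very close to $h$. After pulling back by one fixed diffeomorphism, we may assume that $g(1)=\tilde g(1)$. Let $T$ be maximal such that $g(t)$ exists and lies in $\cU$ for $1\leq t<T$. Then $g(t)$ is isometric to an element of $\cU$ for all $t\in[0,T)$. By Proposition \ref{prop:angle}, the function $H(t)=\cF(g(t))-\cF(h)$ is nonincreasing there.

Suppose first that $h$ is a local minimum of $\cF$. By \eqref{F0} this is automatic if $c=0$. We may then assume that $H\geq0$. Wherever $H>0$, Proposition \ref{prop:angle} and \eqref{LS} give
\[
-H'\geq\kappa\|\cB\|^{1-\theta}\|\cB\|^{1+\theta}\geq\kappa'\|\cB\|^{1-\theta}H^{1-\theta^2}.
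\]
If $H$ reaches zero, then $\cB=0$ from that time on. In either case,
\[
\int_1^T\|\cB\|^{1-\theta}\,dt\leq CH(1)^{\theta^2}.
\]
For $1\leq t<T$, apply \eqref{smooth} starting at time $t-1$. It shows that $g(t)$ is isometric to a metric which is close to $h$ and bounded in every $C^l$, uniformly in $t$. By interpolation, $\|\cB\|_{C^m(g(t))}\leq C_m\|\cB\|^{1-\theta}$. Hence
\begin{equation}\label{length}
\int_1^T\|\partial_tg\|_{C^m(g(t))}\,dt\leq C_mH(1)^{\theta^2}\qquad\text{for every }m.
\end{equation}
Fix $m\geq5$. As long as $\|g(t)-h\|_{C^m(h)}\leq\frac12$, the $C^m$ norms of $g(t)$ and $h$ are uniformly equivalent, and so
\[
\|g(t)-h\|_{C^m(h)}\leq\|g(1)-h\|_{C^m(h)}+C_m'H(1)^{\theta^2}.
\]
The right side tends to zero as $g_0\to h$ in $C^{4,\alpha}$. So for $g_0$ close enough to $h$, this estimate persists on $[1,T)$ and keeps $g(t)$ in a smaller ball than $\cU$. The flow can be continued for two units of time from any point of $\cU$, and therefore $T=\infty$.

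For any given $m$, the same argument with $h$ replaced by $g(t_0)$, $t_0$ large, shows by \eqref{length} that $g(t)$ is Cauchy in $C^m$. The smooth limit $g_\infty$ satisfies $\cB(g_\infty)=0$. By Proposition \ref{prop:angle} and \eqref{LS},
\begin{equation}\label{limit}
\cF(g_\infty)=\cF(h).
\end{equation}
If $c=0$, then $g_\infty$ is Ricci-flat by \eqref{F0}. In the nonresonant case it is Einstein by Lemma \ref{lem:N}.

Conversely, suppose that $h$ is dynamically stable. For $g_0$ near $h$ we then have $T=\infty$, and the flow converges to a fixed point $g_\infty\in\cU$. Equation \eqref{limit} holds as before. By monotonicity, $\cF(g_0)\geq\cF(g_\infty)=\cF(h)$.
\end{proof}

\subsection{Examples}
The following is a second variation argument of the kind used in \cite{Ko,GV}.

\begin{prop}\label{prop:min}
Let $h$ be a closed Einstein metric with $c\neq0$. If $\spec_{\TT}E\cap\overline{I_c}=\emptyset$, then $h$ is a local minimum of $\cG$. If $\spec_{\TT}E\cap I_c\neq\emptyset$, then it is not.
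\end{prop}
\begin{proof}
Let $\int\tr v=0$, and write $v=w+\delta^*\zeta+fh$ with $w$ TT and $\int f=0$. By naturality, $\Ba'$ and $J'$ vanish on $\delta^*\zeta$. On $fh$ we have $p'=-\frac12Kdf$ and $J'=\frac12(D-nc)f$, so $\Ba'(fh)=0$ by \eqref{Baprime} and \eqref{comm}. Linearizing \eqref{gradF} now gives
\[
V^{1-\frac4n}\cG''(v,v)=-(\Ba'v,v)+2\eta\|J'v\|^2=\tfrac1{2(n-2)}\big(E(E+(n-2)c)w,w\big)+\tfrac\eta2\|(D-nc)f\|^2 .
\]
This proves the second assertion.

Under the first hypothesis the form is nonnegative, and it vanishes only if $w=0$ and $Df=ncf$. In that case $Kdf=0$ by \eqref{dK}, so $fh=-c^{-1}\delta^*df$ and $v$ lies in the range of $\delta^*$. Consequently
\[
\Phi(v)=\cG(h+v)+\tfrac12\|\delta^*\delta v\|^2
\]
has positive definite Hessian at $0$ on the subspace $\int\tr v=0$. This Hessian is elliptic (Appendix \ref{app:LS}), so it is bounded below by $\kappa\|v\|_{H^2}^2$. The integrands in $\Phi$ involve only two derivatives of $v$, so the Hessian remains positive on a $C^{4,\alpha}$ neighborhood of $0$. Thus $\cG(h+v)\geq\cG(h)$ for small $v$ with $\delta v=0$ and $\int\tr v=0$. By the slice theorem, every metric near $h$ takes this form after a diffeomorphism and a rescaling.
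\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
The case $c=0$ is Theorem \ref{thm:closed}(a), so let $c\neq0$. The spectral condition implies nonresonance, and it gives stability by Proposition \ref{prop:min}. If $n=4$, the Chern-Gauss-Bonnet formula shows that
\[
\cG=\tfrac14\cW-8\pi^2\chi(M)+\tfrac32\textstyle\int j^2 .
\]
Conformally flat metrics minimize $\cW$, and by the signature formula so do half conformally flat ones. Such Einstein metrics therefore minimize $\cG$. This covers the real and complex space forms of dimension four. The other real space forms in the list are covered by Remark \ref{rem:const}.

Now let $n=2m\geq6$, and let $h$ have holomorphic sectional curvature $\pm4$, so that $(n-1)c=\pm2(m+1)$. Then $\Ro=\pm2$ on trace-free Hermitian tensors and $\Ro=\mp4$ on skew-Hermitian tensors. We use the Bochner formul\ae\ of \cite[\S\S12.H, 12.J]{Besse}. On $\mathbb{CP}^m$ they give $E\geq2(n-1)c-4\max\Ro=4(m-1)>0$ on TT tensors. In the negative case, $E-4(m+1)$ acts on Hermitian tensors as the Hodge Laplacian on $(1,1)$-forms, while $\nabla^*\nabla\geq4(m+1)$ on skew-Hermitian tensors. Hence
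\[
E\geq4(m-1)>\frac{4(m-1)(m+1)}{2m-1}=-(n-2)c .
\]

Finally, normalize $h=h_1+h_2+h_3$ on $S^3\times S^2\times S^2$ by $\Ric=2h$, so that $I_c=(-\frac53,0)$. The Lichnerowicz Laplacians of the factors are Casimir operators with integer spectrum. So $E$ has integer spectrum, and $h$ is nonresonant. If $f$ is a first spherical harmonic on $S^3$, then $f(h_2-h_3)$ is a TT eigentensor of $E$ with eigenvalue $3-4=-1\in I_c$. Now apply Proposition \ref{prop:min} and Theorem \ref{thm:closed}(b).
\end{proof}

\section{Dynamical stability on noncompact manifolds}\label{sec:open}

\subsection{Poincar\'e-Einstein spaces}
We follow the semigroup approach of \cite[\S5]{BGIM}. The new point is a sharp bound for the spectrum on weighted spaces. We normalize indicial roots so that the root $s$ corresponds to tensors of $h$-norm comparable to $\rho^{\re s}$.

We use the following result of Lee \cite[Theorem C]{Lee}. Let $\mathcal P$ be an elliptic, formally self-adjoint, geometric operator of order $l$, with $\|u\|\leq C\|\mathcal Pu\|$ for all $u\in C_0^\infty$ supported outside some compact set. Suppose that $\mathcal P$ has no indicial root with $|\re s-\frac{n-1}2|\leq|\mu-\frac{n-1}2|$. Then for all $i\geq0$ the map
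\[
\mathcal P:\rho^\mu C^{i+l,\alpha}\longrightarrow\rho^\mu C^{i,\alpha}
\]
is Fredholm of index zero, and its kernel is the $L^2$ kernel. The hypothesis is open in $\mu$, and $\rho^{\mu+\vep}C^{i+1,\alpha}\subset\cC^{i,\alpha}_\mu$. So the kernel lies in $\cC^{i+l,\alpha}_\mu$, and if it is trivial, then $\mathcal P:\cC_\mu^{i+l,\alpha}\to\cC^{i,\alpha}_\mu$ is also an isomorphism.

\begin{prop}\label{prop:holder}
In the setting of Theorem \ref{thm:PE}, let $\sigma$ be the supremum of $\re\lambda$ over the spectrum of $L_\tau$ on $\cC^{k-4,\alpha}_\mu$.
\begin{itemize}
\item[(a)] In all cases, $\sigma\geq-\frac12\gamma_n(r)$.
\item[(b)] If $r<r_n$ and $E$ has an $L^2$ TT eigenvalue in $[0,n-2]$, then $\sigma\geq0$.
\item[(c)] If $r<r_n$ and there is no such eigenvalue, then $\sigma\leq-\min\{\Lambda,\frac12\gamma_n(r)\}$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $\re s=\mu$, and put $y=s(n-1-s)$ and $\lambda=-\frac12y(y-n+2)$. Choose a symmetric $2$-tensor $\bar u$, smooth up to the boundary, whose boundary value is tangential, trace-free and not identically zero. Choose $0\neq\chi\in C_0^\infty((1,2))$, and set
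\[
u_R=\chi(-R^{-1}\log\rho)\,\rho^{s-2}\bar u .
\]
As $R\to\infty$, the norm $\|u_R\|_{\cC^{k-4,\alpha}_\mu}$ stays bounded away from zero. By \eqref{ind}, the indicial operator of $L_\tau-\lambda$ annihilates $\rho^{s-2}\bar u$. Each derivative of the cutoff contributes a factor $R^{-1}$, and $\rho\leq e^{-R}$ on its support. Hence $\|(L_\tau-\lambda)u_R\|_{\cC^{k-4,\alpha}_\mu}=O(R^{-1})$, and $\lambda$ lies in the spectrum. Now apply Lemma \ref{lem:ind}(a).

(b) Let $Ew=\lambda_0w$, where $w\neq0$ is an $L^2$ TT tensor and $0\leq\lambda_0\leq n-2$. The number $\lambda_0$ lies below the essential spectrum of $E$ on trace-free tensors, so $E-\lambda_0$ satisfies Lee's estimate at infinity. By \eqref{indE}, its indicial roots satisfy
\[
|\re s-\tfrac{n-1}2|\geq\sqrt{b_+-\lambda_0}\geq\tfrac{n-3}2\geq r_n>r .
\]
Lee's theorem gives $w\in\cC^{k,\alpha}_\mu$, and $L_\tau w=\frac12\lambda_0(n-2-\lambda_0)w$.

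(c) Let $\re\lambda>-\min\{\Lambda,\frac12\gamma_n(r)\}$, and let $T$ be either $T_\tau$ or $T_{\tr}$. The real operator $\mathcal P=(T-\lambda)(T-\bar\lambda)$ is elliptic, geometric and formally self-adjoint. It is invertible on $L^2$ by Proposition \ref{prop:gap}. By Lemma \ref{lem:ind}(b), it has no indicial root with $|\re s-\frac{n-1}2|\leq r$. So Lee's theorem shows that $\mathcal P:\cC^{k+4,\alpha}_\mu\to\cC^{k-4,\alpha}_\mu$ is an isomorphism. It follows that $T-\lambda:\cC^{k,\alpha}_\mu\to\cC^{k-4,\alpha}_\mu$ is surjective, and by elliptic regularity also injective. Since \eqref{block} is triangular, $L_\tau-\lambda$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PE}]
Put $\mathcal X_0=\cC^{k-4,\alpha}_\mu$, $\mathcal X_1=\cC^{k,\alpha}_\mu$ and $\mathcal L=\frac1{n-2}L_\tau$. Equation \eqref{GBF} has the form $\partial_tv=\mathcal Lv+Q(v)$. Since $\mu>0$, the map $Q:\mathcal X_1\to\mathcal X_0$ is smooth near $0$, and it vanishes to second order there. The metric $h$ has bounded geometry and $-\mathcal L$ is uniformly strongly elliptic. By \cite[Theorem A]{BGIM2}, $\mathcal L$ generates an analytic semigroup on $\mathcal X_0$ with domain $\mathcal X_1$.

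If $\sigma<0$, the principle of linearized stability \cite[Theorem 9.1.2]{Lu} gives global existence and \eqref{decay} for small data, for every $a<-\frac\sigma{n-2}$.

Conversely, suppose that (i) holds with rate $a$. Let $v_\vep$ be the solution with initial value $\vep u$, where $u\in\mathcal X_1$. Then $\|Q(v_\vep)\|_{\mathcal X_0}=O(\vep^2)$, so Duhamel's formula gives $\vep^{-1}v_\vep(t)\to e^{t\mathcal L}u$ in $\mathcal X_0$ as $\vep\to0$. Hence $\|e^{t\mathcal L}u\|_{\mathcal X_0}\leq Ce^{-at}\|u\|_{\mathcal X_1}$. Since $e^{\mathcal L}:\mathcal X_0\to\mathcal X_1$ is bounded, the semigroup decays at rate $a$ on $\mathcal X_0$. This forces $a\leq-\frac\sigma{n-2}$.

By Proposition \ref{prop:holder}, $\sigma<0$ is equivalent to (ii). On $\HH^n$ we have $\Lambda=\frac12\gamma_n(0)\geq\frac12\gamma_n(r)$, so $\sigma=-\frac12\gamma_n(r)$ whenever $r<r_n$.
\end{proof}

\begin{remark}\label{rem:PE}\normalfont
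On $\HH^n$ we have $E\geq b_+>n-2$ on trace-free tensors, and a strict bound of this kind persists under perturbations which are uniformly small in $C^2$. The eigenvalue condition also holds for spaces far from $\HH^n$. By Remark \ref{rem:const}, a convex cocompact hyperbolic manifold satisfies it exactly when it has no nonzero trace-free $L^2$ Codazzi tensor.
\end{remark}

\subsection{Noncompact flat manifolds}
For flat metrics there is no spectral gap. It is noted in \cite{BGIM} that the methods of Koch and Lamm give long-time existence here, but do not immediately give convergence. For Sobolev perturbations, an energy argument gives both.

\begin{prop}\label{prop:flat}
Let $(M,h)$ be complete, noncompact and flat, and let $s>\frac n2+4$ be an integer. If $\|g_0-h\|_{H^s}$ is small, then the solution of \eqref{GBF} exists for all time and $\|g(t)-h\|_{C^4(M)}\to0$.
\end{prop}
\begin{proof}
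Such a manifold has bounded geometry and infinite volume. So \eqref{GBF} is locally well posed for small data in $H^s$, and solutions lie in every $H^l$ for $t>0$. The equation reads $\partial_tv=-\frac1{2(n-2)}\Delta^2v+Q$. Here $Q$ is a sum of terms $F(v)*\nabla^{i_1}v*\cdots*\nabla^{i_m}v$, where $F$ is smooth, $m\geq2$, and the $i_a\geq0$ sum to $4$. Hamilton's interpolation inequality \cite[\S12]{Ha} states that
\[
\|\nabla^iv\|_{L^{2l/i}}\leq C\|v\|_\infty^{1-i/l}\|\nabla^lv\|^{i/l}.
\]
With H\"older's inequality, it gives $\|\nabla^{l-2}Q\|\leq C\|v\|_\infty\|\nabla^{l+2}v\|$ for $l\geq2$ and small $\|v\|_\infty$. In $(Q,v)$, integrate by parts until no factor carries more than two derivatives. The same inequalities then give $|(Q,v)|\leq C\|v\|_\infty\|\nabla^2v\|^2$. Thus
\[
\frac d{dt}\|\nabla^lv\|^2\leq-\Big(\frac1{n-2}-C\|v\|_\infty\Big)\|\nabla^{l+2}v\|^2\qquad\text{for }l=0,2,s .
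\]
By Sobolev embedding, $\|v\|_{H^s}$ stays small, and so the solution is global. The function $\|\nabla^2v\|^2$ is nonincreasing and integrable in $t$, so it tends to zero. By interpolation, $\nabla v\to0$ in $C^3$. Finally $\|v\|_\infty\to0$. Otherwise $|v|$ would be bounded below on balls of arbitrarily large radius, contradicting the $L^2$ bound.
\end{proof}

\appendix

\section{The indicial polynomials of $L_\tau$}\label{app:ind}

Let $h$ be Poincar\'e-Einstein and put $y=s(n-1-s)$. This is the indicial polynomial of $D$ on functions. At a boundary point, the trace-free tensors split as $V_1\oplus V_2\oplus V_3$. Here $V_1$ is spanned by $(d\rho^2)^\circ$, $V_2$ consists of the mixed normal-tangential tensors, and $V_3$ consists of the tangential trace-free tensors. The indicial operators of $\nabla^*\nabla$ and $nK\delta$ are computed in \cite[Appendix A]{BGIM}, where the exponent is $s-2$. They are scalar on each summand, and in our normalization the values on $V_1,V_2,V_3$ are
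\begin{equation}\label{indE}
E:\ \ y+2n-2,\ \ y+n,\ \ y;\qquad\qquad nK\delta:\ \ (n-1)(y+n),\ \ \tfrac n2(y+n),\ \ 0 .
\end{equation}
The indicial operator of $\delta$ vanishes on $V_3$. The indicial polynomials of $-2T_{\tr}$ and $-2T_\tau$ are therefore
\begin{equation}\label{ind}
\begin{aligned}
\text{functions}:&\ \ (y+n)\,y,&\qquad V_1:&\ \ (y+n)\big(y+2(1-\tau)(n-1)\big),\\
V_2:&\ \ (y+n)(y+2-\tau n),&V_3:&\ \ y\,(y-n+2).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ind}
\textup{(a)} The minimum of $\re[y(y-n+2)]$ on either line $\re s=\frac{n-1}2\pm r$ is $\gamma_n(r)$. The function $\gamma_n$ is strictly decreasing, and its zero is $r_n\leq\frac{n-3}2$.

\textup{(b)} If $|\re s-\frac{n-1}2|\leq r<r_n$, then each polynomial in \eqref{ind} has real part at least $\gamma_n(r)$.
\end{lemma}
\begin{proof}
(a) For $s=\frac{n-1}2\pm r+i\xi$ we have $\re y=b_+-r^2+\xi^2$ and $(\operatorname{Im}y)^2=4r^2\xi^2$. Since $b_+-b_-=n-2$ and $b_++b_-=\frac\nu2$,
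\[
\re[y(y-n+2)]=\xi^4+\big(\tfrac\nu2-6r^2\big)\xi^2+(b_+-r^2)(b_--r^2).
\]
Minimizing over $\xi^2\geq0$ gives $\gamma_n(r)$. The derivatives of its two branches with respect to $r^2$ are $2r^2-\frac\nu2$ and $\nu-16r^2$, and each is negative on its range. The zero lies on the first branch exactly when $12b_-\leq\nu$, that is, when $n=4$. This gives the formula for $r_n$. Taking $\xi=0$ shows that $\gamma_n(\frac{n-3}2)\leq0$.

(b) Each polynomial has the form $(y+t_1)(y-n+2+t_2)$ with $t_1,t_2\geq0$. Its real part is
\[
(\re y+t_1)(\re y-n+2+t_2)-(\operatorname{Im}y)^2 .
\]
In the given strip, $\re y-n+2\geq b_--r^2>0$. So this expression is smallest when $t_1=t_2=0$, and (a) applies.
\end{proof}

\section{The \L ojasiewicz-Simon inequality}\label{app:LS}

We prove \eqref{LS} by Simon's reduction to finite dimensions \cite{Si}. Operators and norms are now those of $h$. By Ebin's slice theorem \cite{Eb} (see \cite{Vi} for H\"older spaces), a metric close to $h$ in $C^{4,\alpha}$ is isometric to $h+v$, where $\delta v=0$ and $v$ is small in $C^{4,\alpha}$. Both sides of \eqref{LS} are invariant under diffeomorphisms. On the space of all small $v$, consider
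\[
\Phi(v)=\cF(h+v)+\tfrac12\|\delta^*\delta v\|^2,
\]
and let $\cM(v)$ be its $L^2$ gradient. The added term and its gradient vanish when $\delta v=0$. So it suffices to prove that $|\Phi(v)-\Phi(0)|^{1-\theta}\leq C\|\cM(v)\|$.

The map $\cM:C^{4,\alpha}\to C^{0,\alpha}$ is real analytic near $0$, and $\cM(0)=0$. Its derivative at $v$ is a fourth order differential operator plus an operator of finite rank. This derivative is bounded from $H^4$ to $L^2$, and as such depends continuously on $v\in C^{4,\alpha}$.

We claim that the symmetric operator $\cM'(0)$ is elliptic. By the left side of \eqref{bracket}, its leading part is a positive multiple of $(p')^*p'$ plus $(\delta^*\delta)^2$. Suppose that $v$ is annihilated by the symbols of both $p'$ and $\delta^*\delta$ at a unit covector $\xi$. Then $v(\xi,\cdot)=0$, and by \eqref{var}, $v+(\tr v)\,\xi\otimes\xi=th$ for some number $t$. Evaluating on $\xi$ gives $t=\tr v$, and taking the trace gives $nt=2\tr v$. Hence $t=0$ and $v=0$, as claimed.

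Let $\pi$ be the $L^2$ projection onto the finite-dimensional kernel of $\cM'(0)$. Then $\cM'(0)+\pi$ is an isomorphism $C^{4,\alpha}\to C^{0,\alpha}$ and $H^4\to L^2$. So $\cM+\pi$ has an analytic local inverse $\Psi$, and for $u,v$ small in $C^{4,\alpha}$,
\[
\|\cM(u)-\cM(v)\|\leq C\|u-v\|_{H^4}\leq C'\|(\cM+\pi)(u)-(\cM+\pi)(v)\| .
\]
Take $u=\Psi(\pi v)$, so that the right side is $C'\|\cM(v)\|$. Then $\|\cM\|\leq C\|\cM(v)\|$ along the segment from $u$ to $v$, and hence
\[
|\Phi(v)-\Phi(u)|\leq C\|\cM(v)\|^2 .
\]
The finite-dimensional \L ojasiewicz inequality, applied to the analytic function $\Phi\circ\Psi$ on $\ker\cM'(0)$, gives $\theta\in(0,\frac12]$ with
\[
|\Phi(u)-\Phi(0)|^{1-\theta}\leq C\|\cM(u)\|\leq C'\|\cM(v)\| .
\]
The last two estimates together prove \eqref{LS}.

\end{document}
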